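\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\title{Cohomological support and projective schemes -- an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\def\C{{\mathcal C}}
\def\D{{\mathcal D}}
\def\I{{\mathcal I}}
\def\J{{\mathcal J}}
\def\M{{\mathcal M}}
\def\OO{{\mathcal O}}
\def\P{{\mathcal P}}
\def\fp{{\mathfrak p}}
\def\fq{{\mathfrak q}}
\def\s{\sigma}
\def\t{\tau}
\def\Si{\Sigma}

\begin{document}

\begin{abstract}
Buan, Krause, and Solberg gave a criterion for the spectrum of a
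triangulated tensor category to be the projective scheme of its
cohomology ring. We give a short and elementary proof. Cones of
cohomology classes show that the canonical map is always an embedding,
and its stalks are computed by clearing a denominator. The proof uses
no functor categories, no centrally localized categories, and neither
Stone nor Hochster duality.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A triangulated tensor category $\C$ gives rise to two ringed spaces. One
is its spectrum of prime ideals \cite{B}. The other is $\Proj H$, where
$H$ is the graded endomorphism ring of the tensor identity. The second
space is much easier to compute, and one would like to know when it
determines the first.

The motivating example is the bounded derived category of modular
representations of a finite group $G$. Here $H=H^*(G,k)$, and the
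objects with empty support in $\Proj H$ are the perfect complexes.
Dividing them out gives the stable module category, whose thick tensor
ideals are classified by subsets of $\Proj H$; see \cite{BCR}.

Buan, Krause, and Solberg explain this example by a general theorem,
which they single out as their main result \cite[Thm.~9.4]{BKS}. Suppose
that cohomological support takes tensor products to intersections, and
let $\bar\C$ be the quotient of $\C$ by the objects with empty support.
Then there is a morphism of ringed spaces
$f\colon\Proj H\to\Spec\bar\C$ which is bijective on stalks, and $f$ is
an isomorphism exactly when cohomological support classifies the
semi-prime ideals of $\bar\C$. The purpose of this note is to prove this
theorem by elementary means.

The original proof has two substantial parts. The stalks are computed by
extending cohomological functors to the category of $\C$-modules. The
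criterion for $f$ to be an isomorphism comes from the theory of ideal
lattices and Hochster's duality for spectral spaces \cite{Ho}. Both parts
have later replacements. For the first there is central localization,
where one builds a triangulated category with localized morphism groups
and identifies it with a Verdier quotient \cite{B2,BIK,K}. For the second
there is Stone duality for frames, followed by Hochster duality
\cite{KP,DM}. Combining these two theories gives the shortest proof that
we know how to extract from the literature.

We need neither theory, because the cones $e/\s$ of homogeneous
elements $\s\in H$ do the work directly. Duality serves to recover the
topology of a space from its Thomason subsets. But $e/\s$ has support
$V(\s)$, so $f$ is an embedding from the start, and only surjectivity is
in question. When the support is classifying, a preimage of a prime can
simply be written down. As for the stalks, every local section $r$
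satisfies an equation $r\s=\t$ with $\s,\t\in H$. This one equation
shows that $f$ is a morphism of ringed spaces and computes its stalks.

The ingredients have precedents, and our contribution is the short
route through them. The objects $e/\s$ are the usual Koszul objects
\cite[\S6]{HPS}. Clearing denominators is the idea underlying central
localization \cite[Thm.~3.6]{B2}. The preimage of a prime is its value
under Balmer's comparison map \cite[Thm.~5.3]{B2}, which is studied as a
morphism of ringed spaces in \cite[\S6]{B2}. Nakano, Vashaw, and Yakimov
show, under a finiteness hypothesis, that a map like $f$ is a section of
the comparison map \cite[Thm.~C]{NVY2}. Lemma~\ref{le:prime} is classical
for rings and appears for tensor categories in \cite[Lem.~2.2]{B},
\cite[\S1]{BKS}, and \cite[\S3]{NVY}; its use for quasi-compactness
follows \cite[\S2]{B}. None of these results is assumed here.

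Section~\ref{se:spec} contains the definitions and the lemma on primes.
The map $f$ is constructed in Section~\ref{se:supp}, and its stalks are
computed in Section~\ref{se:stalk}. The theorem is stated and its proof
completed in Section~\ref{se:main}. We quote only basic facts about
Verdier quotients, about $\Proj$, and about the action of $H$ on $\C$,
and each is stated before it is used.

\section{The spectrum of a tensor category}\label{se:spec}

Throughout, $(\C,\otimes,e)$ is an essentially small triangulated tensor
category with suspension $\Si$. The tensor product is exact in each
variable and suspended in the sense of \cite{S}. It need not be
commutative.

\subsection{Prime ideals}
By an \emph{ideal} we mean a thick subcategory which is closed under
tensoring on either side with arbitrary objects. Angle brackets denote
the ideal generated by a class of objects, and $\I\otimes\J$ is the class
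of all $x\otimes y$ with $x\in\I$ and $y\in\J$. An ideal $\P\neq\C$ is
\emph{prime} if, for ideals $\I$ and $\J$, the inclusion
$\I\otimes\J\subseteq\P$ forces $\I\subseteq\P$ or $\J\subseteq\P$. An
ideal $\D$ is \emph{semi-prime} if $\I\otimes\I\subseteq\D$ forces
$\I\subseteq\D$. Any intersection of primes is semi-prime.

\begin{lem}\label{le:prime}
Let $\D$ be an ideal.
\begin{enumerate}
\item Let $\M$ be a non-empty class of objects disjoint from $\D$.
Suppose that $\langle\I\otimes\J\rangle$ meets $\M$ whenever the ideals
$\I$ and $\J$ both do. Then some prime contains $\D$ and is disjoint from
$\M$.
\item If $\D$ is semi-prime, it is the intersection of the primes
containing it.
\end{enumerate}
\end{lem}
\begin{proof}
(1) By Zorn's lemma there is an ideal $\P\supseteq\D$ which is maximal
among those disjoint from $\M$. It is proper since $\M\neq\emptyset$. If
$\I\otimes\J\subseteq\P$, then
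\[\I'=\{x\mid x\otimes\J\subseteq\P\}\quad\text{and}\quad
\J'=\{y\mid \I'\otimes y\subseteq\P\}\]
are ideals containing $\I\cup\P$ and $\J\cup\P$, respectively. Since
$\I'\otimes\J'\subseteq\P$, one of them is disjoint from $\M$ and
therefore equals $\P$.

(2) Given $x_0\notin\D$, choose recursively
$x_{n+1}\in\langle x_n\rangle\otimes\langle x_n\rangle$ outside $\D$. The
ideals $\langle x_n\rangle$ decrease, so (1) applies to
$\M=\{x_n\mid n\geq0\}$.
\end{proof}

The \emph{spectrum} $\Spec\C$ is the set of primes, with the basis of
open sets
\[U(x)=\{\P\mid x\in\P\},\qquad x\in\C.\]
The complement of $U(x)$ is denoted by $\supp(x)$.

\subsection{Support data}
A subset of a space is called \emph{Thomason} if it is a union of closed
sets with quasi-compact complements. A space is \emph{spectral} if it is
quasi-compact, each irreducible closed set has a unique generic point,
and the quasi-compact open sets form a basis closed under finite
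intersections.

\begin{defn}
A \emph{support datum} $(X,\delta)$ on $\C$ consists of a space $X$ and
closed subsets $\delta(x)$, for $x\in\C$, such that
\begin{gather*}
\delta(e)=X,\qquad
\delta(y)\subseteq\delta(x)\ \text{ for }y\in\langle x\rangle,\\
\delta(x\amalg y)=\delta(x)\cup\delta(y),\qquad
\delta(x\otimes y)=\delta(x)\cap\delta(y).
\end{gather*}
It is \emph{classifying} if $X$ is spectral and the maps
\[\D\mapsto\delta(\D)=\bigcup_{x\in\D}\delta(x)\quad\text{and}\quad
Y\mapsto\{x\mid\delta(x)\subseteq Y\}\]
are mutually inverse bijections between semi-prime ideals and Thomason
subsets.
\end{defn}

\subsection{The structure sheaf}
The quotient $\C/\D$ by an ideal has the same objects as $\C$ and
inherits the tensor product. We use three standard facts; see
\cite[Chap.~II, \S2]{V}.
\begin{enumerate}
\item[(Q1)] An additive functor on $\C$ which inverts all morphisms with
cone in $\D$ factors uniquely through an additive functor on $\C/\D$.
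\item[(Q2)] Each morphism in $\C/\D$ has the form $as^{-1}$, where $a$
and $s$ are morphisms in $\C$ and the cone of $s$ lies in $\D$.
\item[(Q3)] As classes of objects, the ideals of $\C/\D$ are the ideals
$\I\supseteq\D$ of $\C$, and $(\C/\D)/\I=\C/\I$.
\end{enumerate}
For an open set $U\subseteq\Spec\C$ put $\C_U=\bigcap_{\P\in U}\P$. The
\emph{structure sheaf} $\OO_\C$ is the sheaf associated with the presheaf
$U\mapsto\End_{\C/\C_U}(e)$.

\section{Cohomological support}\label{se:supp}

\subsection{The cohomology ring}
Let $\Hom^*(c,x)$ be the graded group whose elements of degree $d$ are
the morphisms $\Si^{-d}c\to x$ in $\C$, and put $H=\End^*(e)$. For each
object $x$ there is a homomorphism of graded rings
\[H\longrightarrow\End^*(x),\qquad\s\mapsto\s_x=\s\otimes x.\]
It is the identity for $x=e$, and
\begin{equation}\label{eq:central}
\s_x\,g=(-1)^{|\s||g|}\,g\,\s_c
\end{equation}
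for homogeneous $\s\in H$ and $g\in\Hom^*(c,x)$; see \cite[\S2]{BKSS}. In
particular, $H$ is graded commutative, and $\Hom^*(c,-)$ is a
cohomological functor with values in graded right $H$-modules. The
letters $\rho,\s,\t$ always denote homogeneous elements of $H$.

Assume from now on that $H$ vanishes in negative degrees. Let
$X=\Proj H$ be the space of homogeneous primes not containing the ideal
$H_+=H^{>0}$. Since squares of homogeneous elements have even degree,
$X$ is the usual $\Proj$ of the commutative even part of $H$, and so a
scheme \cite[II.2]{Ha}. Put
\[V(\s_1,\ldots,\s_n)=\{\fp\in X\mid\s_1,\ldots,\s_n\in\fp\}
\quad\text{and}\quad D(\s)=X\setminus V(\s).\]
The sets $D(\s)$ with $\s\in H_+$ are quasi-compact and form a basis,
and $D(\s)\cap D(\t)=D(\s\t)$. Hence $X$ is spectral as soon as it is
quasi-compact.

A subscript $\fp$ denotes homogeneous localization, which is exact. The
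stalk of the structure sheaf $\OO_H$ at $\fp$ is the degree zero part
$H_{(\fp)}$ of $H_\fp$. A section of $\OO_H$ is a family of elements of
the stalks which is locally given by a single fraction $\t\s^{-1}$.

The \emph{cohomological support} of an object $x$ is
\[\supp_H(x)=\{\fp\in X\mid\End^*(x)_\fp\neq0\},\]
and for $\fp\in X$ we put
\[f(\fp)=\{x\in\C\mid\fp\notin\supp_H(x)\}.\]

\begin{lem}\label{le:supp}
The following are equivalent for $\fp\in X$ and $x\in\C$.
\begin{enumerate}
\item $x\in f(\fp)$.
\item $\s_x=0$ for some $\s\notin\fp$.
\item $\Hom^*(c,x)_\fp=0$ for all $c\in\C$.
\end{enumerate}
Consequently, $\supp_H(x)$ is closed and $f(\fp)$ is a thick
subcategory. A morphism $s$ has its cone in $f(\fp)$ if and only if
$\Hom^*(c,s)_\fp$ is bijective for all $c$.
\end{lem}
\begin{proof}
If (1) holds, then the identity of $x$ vanishes at $\fp$, which is (2).
Condition (2) implies (3) by \eqref{eq:central}, and (3) gives (1) for
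$c=x$. By (2), the complement of $\supp_H(x)$ is a union of sets
$D(\s)$. The other consequences follow from (3), since the functors
$\Hom^*(c,-)_\fp$ are cohomological.
\end{proof}

\subsection{Koszul objects}
Write $e/\s$ for the cone of $\s\colon\Si^{-|\s|}e\to e$.

\begin{lem}\label{le:koszul}
We have $\supp_H(e/\s)=V(\s)$.
\end{lem}
\begin{proof}
Up to shift and sign, $\Hom^*(c,\s)_\fp$ is multiplication by $\s$ on
$\Hom^*(c,e)_\fp$. It is bijective for all $c$ if $\s\notin\fp$, and it
is not surjective for $c=e$ if $\s\in\fp$. Now apply
Lemma~\ref{le:supp}.
\end{proof}

\subsection{An embedding}
For the rest of this note we assume the product formula
\begin{equation}\label{eq:product}
\supp_H(x\otimes y)=\supp_H(x)\cap\supp_H(y)\quad\text{for all }x,y\in\C.
\end{equation}
It makes each $f(\fp)$ an ideal. Hence every subset $Y\subseteq X$
defines an ideal
\[\C(Y)=\{x\mid\supp_H(x)\subseteq Y\}=\bigcap_{\fp\notin Y}f(\fp).\]
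Put $\C_0=\C(\emptyset)$ and $\bar\C=\C/\C_0$. By (Q3), we may regard
$f(\fp)$ and $\C(Y)$ as ideals of $\bar\C$.

\begin{prop}\label{pr:embed}
The pair $(X,\supp_H)$ is a support datum on $\bar\C$. The assignment
$\fp\mapsto f(\fp)$ is a topological embedding $f\colon X\to\Spec\bar\C$,
and $\supp_H(x)=f^{-1}(\supp(x))$ for all $x$.
\end{prop}
\begin{proof}
The ideal $f(\fp)$ is proper because $H_\fp\neq0$. Together with
\eqref{eq:product} and the closedness of supports, this gives the axioms
of a support datum. By \eqref{eq:product}, if $x\otimes y$ lies in
$f(\fp)$, then so does $x$ or $y$. Thus $f(\fp)$ is prime. The formula
for $\supp_H(x)$ holds by definition and shows that $f$ is continuous.
Finally, Lemma~\ref{le:koszul} gives $f^{-1}(U(e/\s))=D(\s)$. The sets
$D(\s)$ form a basis and separate points, so $f$ is an embedding.
\end{proof}

\section{Sections as fractions}\label{se:stalk}

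Let $U\subseteq\Spec\bar\C$ be open. By (Q3), the presheaf defining
$\OO_{\bar\C}$ takes $U$ to
\[R(U)=\End_{\C/\bar\C_U}(e).\]
Let $\fp\in f^{-1}(U)$, so that $\bar\C_U\subseteq f(\fp)$. By
Lemma~\ref{le:supp} and (Q1), the functor $\Hom^*(e,-)_\fp$ factors
through $\C/\bar\C_U$. It sends $e$ to the graded right $H_\fp$-module
$H_\fp$, whose endomorphism ring is $H_{(\fp)}$. We obtain a ring
homomorphism
\[\theta_\fp\colon R(U)\longrightarrow H_{(\fp)}\]
which is compatible with shrinking $U$. For $r\in R(U)$ and $\s,\t$ of
the same degree, functoriality gives
\begin{equation}\label{eq:theta}
r\s=\t\ \text{ in }\C/\bar\C_U\quad\Longrightarrow\quad
\theta_\fp(r)\,\s=\t\ \text{ in }H_\fp.
\end{equation}

\begin{lem}\label{le:fraction}
Given $r\in R(U)$ and $\fp\in f^{-1}(U)$, there are $\s\notin\fp$ and
$\t$ of the same degree with $r\s=\t$ in $\C/\bar\C_U$.
\end{lem}
\begin{proof}
By (Q2) we have $r=as^{-1}$, where $a,s\colon y\to e$ are morphisms in
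$\C$ and the cone of $s$ lies in $f(\fp)$. Then $1\in H_\fp$ is in the
image of $\Hom^*(e,s)_\fp$. Clearing denominators, we find a homogeneous
$b\in\Hom^*(e,y)$ with $sb\notin\fp$. Take $\s=sb$ and $\t=ab$.
\end{proof}

\begin{prop}\label{pr:stalk}
The maps $\theta_\fp$ define a morphism
$f^\sharp\colon\OO_{\bar\C}\to f_*\OO_H$ of sheaves of rings. For each
$\fp\in X$, the induced map $\OO_{\bar\C,f(\fp)}\to\OO_{H,\fp}$ is an
isomorphism.
\end{prop}
\begin{proof}
Let $r\in R(U)$ and $\fp\in f^{-1}(U)$, and choose $\s,\t$ as in
Lemma~\ref{le:fraction}. By \eqref{eq:theta} we have
$\theta_\fq(r)=\t\s^{-1}$ for all $\fq$ in the neighbourhood
$f^{-1}(U)\cap D(\s)$ of $\fp$. So the family $(\theta_\fq(r))$ is a
section of $\OO_H$ over $f^{-1}(U)$. This gives a morphism of presheaves
$R\to f_*\OO_H$, and hence $f^\sharp$. On stalks, the germ of $r$ at
$f(\fp)$ is sent to $\theta_\fp(r)$.

For any $\s\notin\fp$, the set $U(e/\s)$ is a neighbourhood of $f(\fp)$,
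and $\s$ is invertible in $\C/\bar\C_{U'}$ for each open
$U'\subseteq U(e/\s)$. Thus any fraction $\t\s^{-1}\in H_{(\fp)}$ is the
image of $\t\circ\s^{-1}\in R(U(e/\s))$, which proves surjectivity. For
injectivity, suppose that $\theta_\fp(r)=0$, and write $r\s=\t$ with
$\s\notin\fp$. Then $\t$ vanishes in $H_\fp$, so $\t\rho=0$ for some
$\rho\notin\fp$. Therefore $r\s\rho=0$, and $r$ restricts to zero on the
neighbourhood $U\cap U(e/\s\rho)$ of $f(\fp)$.
\end{proof}

\section{The criterion for a projective scheme}\label{se:main}

The product formula and Lemma~\ref{le:koszul} give
\begin{equation}\label{eq:koszul}
\supp_H(e/\s_1\otimes\cdots\otimes e/\s_n)=V(\s_1,\ldots,\s_n)
\qquad(n\geq0),
\end{equation}
where the empty product is $e$. Every closed subset of $X$ with
quasi-compact complement has this form, with all $\s_i\in H_+$.

We can now prove \cite[Thm.~9.4]{BKS}, with surjectivity added as a
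third equivalent condition.

\begin{thm}\label{th:main}
Assume that $H=\End^*(e)$ vanishes in negative degrees and that
$\supp_H$ satisfies \eqref{eq:product}. Then the objects with empty
cohomological support form an ideal $\C_0$, and $(\Proj H,\supp_H)$ is a
support datum on $\bar\C=\C/\C_0$. It induces a morphism of ringed spaces
\[f\colon(\Proj H,\OO_H)\longrightarrow(\Spec\bar\C,\OO_{\bar\C})\]
with $\OO_{\bar\C,f(\fp)}\xrightarrow{\sim}\OO_{H,\fp}$ for every
$\fp\in\Proj H$. Moreover, the following are equivalent.
\begin{enumerate}
\item $f$ is an isomorphism of ringed spaces.
\item $f$ is surjective.
\item The support datum $(\Proj H,\supp_H)$ on $\bar\C$ is classifying.
\end{enumerate}
\end{thm}
\begin{proof}
The first assertions are Propositions~\ref{pr:embed} and \ref{pr:stalk}.
They also give (1)$\Leftrightarrow$(2), since $f$ is an embedding which
is bijective on stalks. Below, all ideals are ideals of $\bar\C$.

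(2)$\Rightarrow$(3). Each $\C(Y)$ is an intersection of primes and hence
semi-prime. If $Y$ is Thomason, then $\supp_H(\C(Y))=Y$ by
\eqref{eq:koszul}. If $\D$ is semi-prime, then (2) and
Lemma~\ref{le:prime} give
\[\C(\supp_H(\D))=\bigcap_{\D\subseteq f(\fp)}f(\fp)=\D.\]
It remains to show that $W=X\setminus\supp_H(x)$ is quasi-compact for
each object $x$. For then every $\supp_H(\D)$ is Thomason, and the case
$x=0$ shows that $X$ is spectral.

Write $W=\bigcup_{\s\in T}D(\s)$ with $T\subseteq H_+$, and let $\M$
consist of all finite tensor products of objects $e/\s$ with $\s\in T$.
Suppose that $\M$ is disjoint from $\C(\supp_H(x))$. By
Lemma~\ref{le:prime} and (2), some prime $f(\fp)$ contains $x$ but none
of these $e/\s$. Then $\fp$ lies in $W$ but in no $D(\s)$ with $\s\in T$,
which is impossible. Hence $V(\s_1,\ldots,\s_n)\subseteq\supp_H(x)$ for
some $\s_i\in T$. So $W=D(\s_1)\cup\cdots\cup D(\s_n)$ is quasi-compact.

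(3)$\Rightarrow$(2). Let $\P$ be prime. By (3) we have $\P=\C(Y)$ for a
Thomason subset $Y$. If $x\otimes y\in\P$, then
$\C(\supp_H(x))\otimes\C(\supp_H(y))\subseteq\P$ by \eqref{eq:product},
so $x\in\P$ or $y\in\P$. Also $e\notin\P$, so $Y\neq X$. Thus
\eqref{eq:koszul} yields
\begin{equation}\label{eq:Y}
V(\s_1,\ldots,\s_n)\subseteq Y\quad\Longrightarrow\quad
V(\s_i)\subseteq Y\ \text{ for some }i.
\end{equation}
Define a graded subgroup $\fp\subseteq H$ by
\[\s\in\fp\iff V(\s)\not\subseteq Y.\]
This is a subgroup in each degree, by \eqref{eq:Y} and because $V(0)=X$
and $V(\s,\t)\subseteq V(\s-\t)$. It is a prime ideal because
$V(\s\t)=V(\s)\cup V(\t)$ and $V(1)=\emptyset$.

Let $Z\subseteq Y$ be closed with quasi-compact complement, and write
$Z=V(\s_1,\ldots,\s_n)$ with $\s_i\in H_+$. By \eqref{eq:Y}, some $\s_i$
lies outside $\fp$. As $X$ is quasi-compact, we may take $Z=\emptyset$,
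and this shows that $\fp\in X$. For general $Z$ it shows that
$\fp\notin Z$. These sets $Z$ cover $Y$, so $\fp\notin Y$ and
$\P=\C(Y)\subseteq f(\fp)$. Conversely, if $x\in f(\fp)$, then $\s_x=0$
for some $\s\notin\fp$. Lemma~\ref{le:supp} gives
$\supp_H(x)\subseteq V(\s)\subseteq Y$, so $x\in\P$. Therefore
$\P=f(\fp)$.
\end{proof}

We close by comparing the statement with its original formulation.

\begin{rem}
In \cite{BKS}, either the tensor product is commutative or $\C$ is
generated by one object, and $\s\otimes x$ is identified with
$x\otimes\s$. We have used none of this. The morphism $f$ is the one
constructed there: the map on points has the same definition, and by
Lemma~\ref{le:fraction} only one morphism of sheaves sends each
$\t\circ\s^{-1}$ to the fraction $\t\s^{-1}$.
\end{rem}

\begin{rem}
We have defined the topology on the spectrum as in \cite{B}. In
\cite{BKS} one starts from the Zariski topology, whose open sets are the
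sets $\supp(\I)=\bigcup_{x\in\I}\supp(x)$ for ideals $\I$, and takes its
quasi-compact open sets as a basis of closed sets. Under the assumptions
made there these are just the sets $\supp(x)$, so the definitions agree.

Indeed, the union defining $\supp(\I)$ is directed, so it equals some
$\supp(x)$ if it is quasi-compact. Conversely, those assumptions provide
objects $x=x_0,x_1,\ldots$ such that $x_{n+1}$ generates the same ideal
as $\langle x_n\rangle\otimes\langle x_n\rangle$. All $x_n$ have the same
support. If sets $\supp(\I_i)$ cover $\supp(x)$, then
Lemma~\ref{le:prime} places some $x_n$ in the ideal generated by the
$\I_i$, hence in the ideal generated by finitely many of them. This gives
a finite subcover.
\end{rem}

\end{document}
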